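\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{Z}[\tfrac12]}
\newcommand{\ho}{\mathcal{H}}
\newcommand{\FP}{F\!P}
\newcommand{\GA}{G_{\mathrm A}}
\newcommand{\GB}{G_{\mathrm B}}
\newcommand{\GC}{G_{\mathrm C}}
\newcommand{\dep}{\operatorname{depth}}

\begin{document}

\title{Cubings and the invariant $\Sigma^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BNSR invariants $\Sigma^1(G)\supseteq\Sigma^2(G)\supseteq\cdots$ of a group $G$ of type $F_\infty$ are open subsets of a sphere. They record the finiteness properties of the subgroups containing $[G,G]$. Lee constructs a cubing for Houghton's group $\ho_n$ with one ascending direction for each of $n$ rays. We use a similar cubing with infinitely many directions permuted by a Thompson group, and obtain groups of type $F_\infty$ whose BNSR invariants never stabilize. One of them is torsion-free and has no non-abelian free subgroup. We also show that the intersection $\Sigma^\infty(G)$ need not be open. It can be the set of irrational points of the sphere, and it can be empty although no $\Sigma^m(G)$ is empty.
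\end{abstract}

\maketitle

\section{Introduction}

A useful way to study a family of subgroups is to let all of them act on one space. The invariants of Bieri, Neumann, Strebel and Renz do this for the subgroups of a group $G$ which contain $[G,G]$, and they express the outcome as a picture on a sphere.

A \emph{character} of a finitely generated group $G$ is a non-zero homomorphism $\chi:G\to\R$. The classes $[\chi]$ of characters up to positive scalars form a sphere $S(G)$. Roughly speaking, $[\chi]$ belongs to $\Sigma^m(G)$ if the half of $G$ on which $\chi\geq0$ is coarsely $(m-1)$-connected. There is a homological version $\Sigma^m(G;\Z)\supseteq\Sigma^m(G)$. See Section \ref{sec_def} for the definitions. The basic theorem is the following (\cite{BNS}, \cite{BR}, \cite{Renz}).

\begin{theorem}\label{BNSR}
Let $G$ be of type $F_m$. Then $\Sigma^m(G)$ and $\Sigma^m(G;\Z)$ are open in $S(G)$. A subgroup $K\geq[G,G]$ is of type $F_m$ (respectively $\FP_m$) if and only if every character vanishing on $K$ has its class in $\Sigma^m(G)$ (respectively $\Sigma^m(G;\Z)$).
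\end{theorem}

For a group of type $F_\infty$ we obtain a chain
$$
S(G)=\Sigma^0(G)\supseteq\Sigma^1(G)\supseteq\Sigma^2(G)\supseteq\cdots,\qquad
\Sigma^\infty(G)=\bigcap_m\Sigma^m(G).
$$
Must this chain stabilize? If not, is $\Sigma^\infty(G)$ at least open, as all the terms are? To our knowledge both questions have remained open.

The chain does stabilize for groups with a finite $K(G,1)$. It stabilizes at $m=2$ for Thompson's group $F$ \cite{BGK}, for the Stein group $F_{2,3}$ \cite{SZ}, and for the Lodha--Moore groups \cite{LZ}. Bieri and Sach \cite[\S1.2]{BS} observe that in all computed examples the finiteness lengths of the subgroups above $[G,G]$ are described by finitely many inequalities.

Houghton's groups illustrate one reason for this. Building on work of Brown \cite{Brown}, Lee \cite{Lee} lets $\ho_n$ act on an $n$-dimensional cubing $X_n$. Each vertex has one ascending edge for each ray, and these directions commute and span the cubes. There is an invariant height function with cocompact sublevel sets, and the finiteness properties of $\ho_n$ are read from its descending links. Zaremsky \cite{Za} used $X_n$ to prove the following.

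\begin{theorem}\label{Zar}
For $1\leq m\leq n-1$, the complement of $\Sigma^m(\ho_n)$ consists of the classes of non-negative combinations of at most $m$ of the characters $-\chi_1,\dots,-\chi_n$, where $\chi_i$ is the translation length on the $i^{th}$ ray.
\end{theorem}

Meinert \cite{Me1} proved a formula of the same shape for metabelian groups of finite rank. By Carath\'eodory's theorem, such a formula stops changing once $m$ exceeds the dimension of the sphere.

We use a cubing that resembles Lee's, but with infinitely many directions, one for each sector of the plane. Each direction again comes with a character. This character is now defined only on the stabilizer of the direction. A combination of such characters can extend to the whole group when the sectors fill up the plane. Since the plane can be cut into any number of sectors, new combinations appear at every height. This gives our first result.

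\begin{theo}\label{thmA}
There is a torsion-free group $\GA$ of type $F_\infty$, without non-abelian free subgroups, and there are independent characters $s,t:\GA\to\Z$, such that for $m\geq1$ and $(a,b)\neq(0,0)$
$$
[as+bt]\notin\Sigma^m(\GA)\iff a>0\ \text{ and }\ b/a\in[1,m-1]\cup\{m\}.
$$
In particular $\Sigma^m(\GA)\neq\Sigma^{m+1}(\GA)$ for every $m\geq 0$, and $\Sigma^\infty(\GA)$ is not open.
\end{theo}

Openness of $\Sigma^m$ is what allows one to perturb an irrational character to a homomorphism onto $\Z$. The next result shows that this can fail completely for $\Sigma^\infty$. We write $\|w\|$ for the $\ell^1$-norm of $w\in\Z^k$.

\begin{theo}\label{thmB}
For each $k\geq2$ there is a group $\GB$ of type $F_\infty$ with $\mathrm{Hom}(\GB,\Z)=\Z^k$ and
$$
\Sigma^m(\GB)=S^{k-1}-\{[w]: w\in\Z^k,\ 0<\|w\|\leq m\}.
$$
Thus $\Sigma^\infty(\GB)$ is the set of irrational points of $S^{k-1}$. The kernel of an epimorphism $w:\GB\to\Z$ is of type $F_{\|w\|-1}$ but not $\FP_{\|w\|}$.
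\end{theo}

So $\GB$ maps onto $\Z$ with kernel of type $F_m$ for every $m$, but never with kernel of type $\FP_\infty$. Finally, the chain can shrink to nothing without ever becoming empty.

\begin{theo}\label{thmC}
There is a group $\GC$ of type $F_\infty$ such that $S(\GC)$ is a circle, $\Sigma^m(\GC)\neq\emptyset$ for every $m$, and $\Sigma^\infty(\GC)=\emptyset$.
\end{theo}

All three theorems also hold for the homological invariants.

Our groups are graph products extended by groups of automorphisms, and the cubing we use for them is the one of Davis \cite{Davis} and Meier \cite{Meier}. Finiteness properties of such extensions, when the automorphisms only permute the factors, were studied in \cite{BCK} and \cite{KM}. The invariants $\Sigma^1$ and $\Sigma^2$ of wreath products were studied in \cite{Men}. What is new here is the choice of the groups and the computation of their invariants in all degrees.

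\section{The groups}

\subsection{Rays and sectors}
All actions are on the left. Let $\Omega=\D/\Z\subset\R/\Z$. We think of $\Omega$ as a set of rays in the plane, one at each dyadic angle. A \emph{sector} is either $\Omega$ itself or a set $[x,y)\cap\Omega$, where $[x,y)$ is a half-open arc with distinct endpoints in $\Omega$.

Thompson's group $T$ acts on $\Omega$, and $F$ is the stabilizer of $0$. We use the following standard facts (\cite{CFP}, \cite{BG}, \cite{BrSq}).
\begin{itemize}
\item $T$ is simple, and it is transitive on ordered pairs of distinct points of $\Omega$.
\item $F$ is torsion-free, is of type $F_\infty$, and has no non-abelian free subgroup. For each $j$ it is transitive on the $j$-element subsets of $\Omega-\{0\}$.
\item A set $E\subset\Omega$ with $r\geq1$ elements cuts $\Omega$ into sectors $J_1,\dots,J_r$. Its pointwise stabilizer $T_E$ is $F^r$, and the $i^{th}$ factor acts on $J_i$ as $F$ acts on $\Omega$.
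\end{itemize}
For $E=\emptyset$ we put $r=1$, $J_1=\Omega$ and $T_E=T$.

Let $\Z[\Omega]$ be the group of finitely supported functions $f:\Omega\to\Z$. Write $f(I)=\sum_{x\in I}f(x)$, and let $\Z[\Omega]_0$ be the subgroup on which $f(\Omega)=0$. This subgroup is the union of the translation lattices of the Houghton groups on the finite sets of rays. Define
$$
N_E=\{(f,\phi)\in\Z[\Omega]\rtimes T_E:\ f(J_1)=\dots=f(J_r)=0\}.
$$
It is a normal subgroup of $\Z[\Omega]\rtimes T_E$ with quotient $\Z^r$. In Lemma \ref{lm_NE} we shall see that $N_E$ is of type $F_\infty$.

\subsection{Graph products with operators}\label{sec_gp}
Let $L$ be a simplicial graph, possibly infinite. A \emph{clique} is a finite, possibly empty, set of pairwise adjacent vertices. Suppose that a non-trivial group $A_v$ is given for each vertex $v$. The \emph{graph product} $A$ is the free product of the $A_v$ modulo the relations $[A_v,A_{v'}]=1$ for adjacent $v,v'$.

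For a set $U$ of vertices let $A_U=\langle A_v:v\in U\rangle$. Killing the other factors gives a retraction $r_U:A\to A_U$. If $\sigma$ is a clique then $A_\sigma=\prod_{v\in\sigma}A_v$.

Suppose a group $H$ acts on $L$, and acts on $A$ by automorphisms so that $u(A_v)=A_{uv}$ for $u\in H$. We study
$$
G=A\rtimes H.
$$
Denote the setwise and pointwise stabilizers of a clique $\tau$ in $H$ by $H_\tau$ and $H_{(\tau)}$.

We are mainly concerned with two cases. In the \emph{Coxeter case} each $A_v$ is $\Z/2$, and we put $\theta_v=0$. In the \emph{dyadic case} each $A_v$ is $\D$, and each $u\in H$ fixing $v$ acts on $A_v$ as multiplication by $2^{\theta_v(u)}$ with $\theta_v(u)\in\Z$. In both cases $\theta_v$ is a homomorphism defined on the stabilizer of $v$.

\begin{definition}[\textbf{Admissible groups}]\label{def_adm}
In either case, $G$ is \emph{admissible} if the following hold.
\begin{itemize}
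\item[(1)] $H$ has finitely many orbits on the cliques of each size.
\item[(2)] For each clique $\tau$ there is given a normal subgroup $N_\tau\leq H_{(\tau)}$ of type $F_\infty$, such that $H_{(\tau)}/N_\tau$ is finitely generated abelian and $\theta_v(N_\tau)=0$ for all $v\in\tau$.
\item[(3)] In the dyadic case, for each clique $\tau$ some $u\in H_{(\tau)}$ has $\theta_v(u)>0$ for all $v\in\tau$.
\end{itemize}
A character of $G$ is \emph{admissible} if it vanishes on $A$ and on every $N_\tau$.
\end{definition}

\begin{definition}[\textbf{Depth of a character}]
A clique $\tau$ is \emph{critical} for an admissible character $\chi$ if, on $H_{(\tau)}$,
$$
\chi=\sum_{v\in\tau}c_v\theta_v\quad\text{for some real numbers }c_v\geq0.
$$
The \emph{depth} of $\chi$ is the least size of a critical clique, or $\infty$ if there is none.
\end{definition}

The empty clique is never critical, so $\dep(\chi)\geq1$. In the Coxeter case, $\tau$ is critical exactly when $\chi$ vanishes on $H_{(\tau)}$.

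\subsection{Definition of $\GA$, $\GB$ and $\GC$}\label{sec_examples}
In all three examples an element of $H$ is a triple $(f,\phi,n)$.

\medskip
\noindent{\bf The group $\GA$.}\\
Let $H=(\Z[\Omega]\rtimes F)\times\Z$. Let $L$ be the complete graph on the sectors $[x,y)\cap\Omega$ with $0\leq x<y\leq1$. We call these sectors \emph{intervals}; $\Omega$ is one of them. Put $A_I=\D e_I$ and
\begin{equation}\label{eq_action}
(f,\phi,n)\cdot e_I=2^{f(\phi I)+n}\,e_{\phi I}.
\end{equation}
Thus $\theta_I=f(I)+n$. Define characters $s$ and $t$, trivial on $A$, by
$$
s(f,\phi,n)=f(\Omega),\qquad t(f,\phi,n)=n.
$$

\medskip
\noindent{\bf The group $\GB$.}\\
Let $H=(\Z[\Omega]_0\rtimes T)\times\Z^k$. A vertex of $L$ is a quadruple $v=(I,\epsilon,i,c)$, where $I=I_v$ is a sector, $\epsilon\in\{\pm1\}^k$, $1\leq i\leq k$ and $c\in\Z$. Two vertices are adjacent if they have the same $\epsilon$ and disjoint sectors. Put $A_v=\Z/2$ and $w_v(n)=\epsilon_in_i$, and let $H$ permute the factors by
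$$
(f,\phi,n)\cdot(I,\epsilon,i,c)=(\phi I,\ \epsilon,\ i,\ c+f(\phi I)+w_v(n)).
$$
A clique $\tau$ is \emph{complete} if its sectors cover $\Omega$. Put $w_\tau=\sum_{v\in\tau}w_v\in\mathrm{Hom}(\Z^k,\Z)=\Z^k$. The vertices of $\tau$ share the same signs $\epsilon$, so
\begin{equation}\label{eq_norm}
\|w_\tau\|=|\tau|.
\end{equation}
Since $\Omega$ can be partitioned into any positive number of sectors, every non-zero vector of $\Z^k$ is $w_\tau$ for some complete $\tau$.

\medskip
\noindent{\bf The group $\GC$.}\\
Let $H=(\Z[\Omega]\rtimes T)\times\Z$, with $s$ and $t$ as for $\GA$. The graph $L$ has two components. The first is the complete graph on all sectors, with the action (\ref{eq_action}). The second is a path on five vertices fixed by $H$. Their vertex groups are $\D$, and their homomorphisms $\theta_v$ are, in order,
\begin{equation}\label{eq_path}
t,\quad -s,\quad -t,\quad s,\quad s+t.
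\end{equation}

\begin{lemma}\label{lm_adm}
The groups $\GA$, $\GB$ and $\GC$ are admissible. The characters $as+bt$ of $\GA$ and $\GC$ are admissible, and so are the characters of $\GB$ which factor through $\Z^k$.
\end{lemma}

\begin{proof}
Given a clique $\tau$, let $E$ be the set of endpoints of the proper sectors occurring in $\tau$. For $\GA$ we add $0$ to $E$. An element of $T$ (of $F$, for $\GA$) preserves each of these sectors if and only if it lies in $T_E$. We take $N_\tau=N_E$, which is of type $F_\infty$ by Lemma \ref{lm_NE}. The characters in the statement vanish on $N_E$.

For $\GA$ and $\GC$ we have $H_{(\tau)}=(\Z[\Omega]\rtimes T_E)\times\Z$. Its quotient by $N_E$ is $\Z^r\times\Z$, with coordinates $f(J_1),\dots,f(J_r),n$. Each sector in $\tau$ is a union of some of the $J_i$, so (2) holds. Condition (1) follows from the transitivity of $F$ on finite subsets. For a clique of sectors, the element $(0,1,1)$ satisfies (3). For a clique in the path, (3) holds because consecutive terms of (\ref{eq_path}) are linearly independent.

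For $\GB$ we have
\begin{equation}\label{eq_stabB}
H_{(\tau)}=\{(f,\phi,n):\ \phi\in T_E,\ f(\Omega)=0,\ f(I_v)=-w_v(n)\text{ for }v\in\tau\}.
\end{equation}
The quotient by $N_E$ embeds in $\Z^r\times\Z^k$, so (2) holds. It remains to check (1). If the coordinates $c$ are ignored, there are finitely many orbits of cliques of each size. The element $(f,1,n)$ adds the vector $(f(I_v)+w_v(n))_{v\in\tau}$ to the coordinates $c$ of $\tau$. If $\tau$ is not complete, every vector of $\Z^\tau$ arises in this way. If $\tau$ is complete, we obtain the vectors whose coordinate sum lies in $w_\tau(\Z^k)$. They form a subgroup of finite index, since $w_\tau\neq0$ by (\ref{eq_norm}).
\end{proof}

\subsection{Characters}

\begin{lemma}\label{lm_char}
Every character of $\GB$ factors through $\Z^k$. Every character of $\GC$ has the form $as+bt$.
\end{lemma}

\begin{proof}
A character vanishes on $A$. Indeed, $A$ is generated by involutions in $\GB$, and in $\GC$ each $x\in A_v$ is conjugate to $2^jx$ for some $j>0$. A character vanishes on the simple group $T$. Finally, $\Z[\Omega]_0$ is generated by the differences $\delta_x-\delta_y$ of point masses, and $\delta_x-\delta_y$ is conjugate under $T$ to its inverse. So a character vanishes on $\Z[\Omega]_0$.
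\end{proof}

\section{A cubing for $G$}

\subsection{Definition of the cubing $X$}
The vertices of Lee's complex $X_n$ are cosets of finite symmetric groups. An ascending edge enlarges the group by one point, and the $n$ ways of doing so commute. Here the groups $A_\sigma$ take the place of the symmetric groups, and there is a direction for each vertex of $L$. Until Lemma \ref{lm_HNN}, $G=A\rtimes H$ is any group as in Section \ref{sec_gp}.

\begin{definition}[\textbf{The cubing $X$}]
The vertices of $X$ are the cosets $aA_\sigma$, where $a\in A$ and $\sigma$ is a clique. For cliques $\sigma\subseteq\tau$, the vertices $aA_\rho$ with $\sigma\subseteq\rho\subseteq\tau$ span a cube of dimension $|\tau|-|\sigma|$. The \emph{height} of $aA_\sigma$ is $|\sigma|$. We write $X_{\leq m}$ for the union of the cubes all of whose vertices have height at most $m$.
\end{definition}

For a set $U$ of vertices of $L$, let $X(U)\subseteq X$ be the complex built in the same way from $A_U$. The retraction $r_U$ induces a retraction $r_U:X\to X(U)$. It sends $aA_\rho$ to $r_U(a)A_{\rho\cap U}$, and on each cube it forgets the coordinates outside $U$. It does not increase heights.

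For finite $U$, the complex $X(U)$ is CAT(0) by \cite{Davis}, \cite{Meier}. As $X$ is the directed union of these subcomplexes, $X$ is contractible.

\subsection{Descending links}
Let $\sigma$ be a clique with $|\sigma|=m\geq1$. Put $Y(\sigma)=X(\sigma)\cap X_{\leq m-1}$. This is a copy of the descending link of the vertex $A_\sigma$, and it plays the role of the complexes $L_{n,h}$ of \cite{Lee}. Write $\Delta(B)$ for the augmentation ideal of the integral group ring of a group $B$.

\begin{lemma}\label{lm_link}
$Y(\sigma)$ is the join of the discrete sets $A_v$, $v\in\sigma$, and $X(\sigma)$ is the cone on $Y(\sigma)$. In particular $Y(\sigma)$ is $(m-2)$-connected, and
$$
M_\sigma:=\widetilde H_{m-1}(Y(\sigma))\cong\bigotimes_{v\in\sigma}\Delta(A_v)\neq0.
$$
\end{lemma}

\begin{proof}
The complex $X(\{v\})$ is the cone on the set $A_v$, and $X(\sigma)$ is the product of these cones. A point lies in $Y(\sigma)$ if and only if at least one of its coordinates lies in the base of its cone. This is the usual model of the join.
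\end{proof}

\begin{corollary}\label{coro_conn}
For $m\geq0$, the complex $X_{\leq m}$ is $(m-1)$-connected and has dimension at most $m$.
\end{corollary}

\begin{proof}
The cubes with top vertex $aA_\sigma$ make up $aX(\sigma)$. So $X_{\leq j}$ is obtained from $X_{\leq j-1}$ by coning off $(j-2)$-connected subcomplexes. Hence the pair $(X,X_{\leq m})$ is $m$-connected. The claim follows because $X$ is contractible.
\end{proof}

\subsection{Properties of the action of $G$ on $X$}
The group $G$ acts on $X$ by $(b,u)\cdot aA_\sigma=b\,u(a)A_{u\sigma}$, and the action preserves heights. The cube with bottom vertex $A_\sigma$ and top vertex $A_\tau$ has stabilizer $A_\sigma\rtimes(H_\sigma\cap H_\tau)$. This contains
$$
S(\sigma,\tau)=A_\sigma\rtimes H_{(\tau)}
$$
as a normal subgroup of finite index which fixes the cube pointwise. So we have the following.

\begin{lemma}\label{lm_stab}
In the barycentric subdivision of $X_{\leq m}$, every cell stabilizer contains, as a normal subgroup of finite index, a conjugate of some $S(\sigma,\tau)$ with $|\tau|\leq m$. If $H$ has finitely many orbits on the cliques of each size, then $G$ acts cocompactly on $X_{\leq m}$.\qed
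\end{lemma}

The sum $\bigoplus_{|\sigma|=m}M_\sigma$ is a $G$-module. The group $A$ acts on $M_\sigma$ through $r_\sigma$, and $u\in H$ carries $M_\sigma$ to $M_{u\sigma}$. The next lemma says that the spheres in the descending links at height $m$ survive in the sublevel set below them.

\begin{lemma}\label{lm_onto}
For $m\geq1$ there is an epimorphism of $G$-modules
$$
\widetilde H_{m-1}(X_{\leq m-1})\longrightarrow\bigoplus_{|\sigma|=m}M_\sigma.
$$
\end{lemma}

\begin{proof}
For $|\sigma|=m$, the retraction $r_\sigma$ maps $X_{\leq m-1}$ to $Y(\sigma)$. Let $p_\sigma$ be the induced map on $\widetilde H_{m-1}$. Suppose that a cycle $z$ is supported in $X(U)$ and that $\sigma\not\subseteq U$. Then $r_\sigma(z)$ is supported in $X(\sigma\cap U)$, which is a contractible subcomplex of $Y(\sigma)$. So $p_\sigma(z)=0$.

Every cycle is supported in some $X(U)$ with $U$ finite. Hence the maps $p_\sigma$ together define a homomorphism to the direct sum, and it is equivariant. On the cycles of $Y(\sigma)$ the map $p_\sigma$ is the identity, and the other maps $p_{\sigma'}$ vanish. So the homomorphism is onto.
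\end{proof}

\subsection{Finiteness properties of $G$}
We use Brown's criterion \cite{Brown} in the following form. If a group acts on an $(m-1)$-connected CW complex with finitely many orbits of cells in dimensions at most $m$, and with cell stabilizers of type $F_\infty$, then it is of type $F_m$. Corollary \ref{coro_conn} and Lemma \ref{lm_stab} now give the following; compare \cite{KM}.

\begin{proposition}\label{prop_Finf}
Suppose that $H$ has finitely many orbits on the cliques of each size, and that every $S(\sigma,\tau)$ is of type $F_\infty$. Then $G$ is of type $F_\infty$.\qed
\end{proposition}

\begin{lemma}\label{lm_NE}
For every finite $E\subset\Omega$, the group $N_E$ is of type $F_\infty$.
\end{lemma}

\begin{proof}
First consider $P=\Z[\Omega-\{0\}]\rtimes F$. Take the complete graph on $\Omega-\{0\}$, with $A_v=\Z$ and $H=F$. Then $S(\sigma,\tau)=\Z^\sigma\times F^{|\tau|+1}$, so $P$ is of type $F_\infty$ by Proposition \ref{prop_Finf}. (This also follows from \cite{BCK}.)

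Let $E\neq\emptyset$. A function on $J_i$ with sum zero is determined by its values away from the initial point of $J_i$, and these values are arbitrary. Since $T_E$ fixes the initial points, $N_E\cong P^r$.

The group $N_\emptyset=\Z[\Omega]_0\rtimes T$ acts through $T$ on the full simplex with vertex set $\Omega$. There are finitely many orbits of faces in each dimension. The stabilizer of a face $E$ contains $\Z[\Omega]_0\rtimes T_E$ with finite index, and this is an extension of $\Z^{r-1}$ by $N_E$. So Brown's criterion applies.
\end{proof}

\begin{lemma}\label{lm_HNN}
Let $G$ be admissible and let $\sigma\subseteq\tau$ be cliques. Let $d\in H_{(\tau)}$ have infinite order modulo $N_\tau$. In the dyadic case assume that $\theta_v(d)>0$ for all $v\in\sigma$. Then $K=\langle A_\sigma,N_\tau,d\rangle$ is an ascending HNN extension of a group $B\leq A_\sigma\times N_\tau$ of type $F_\infty$, with $dBd^{-1}\subseteq B$. Moreover $K$ is normal in $S(\sigma,\tau)$, with finitely generated abelian quotient.
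\end{lemma}

\begin{proof}
The group $N_\tau$ centralizes $A_\sigma$, so $K=(A_\sigma\times N_\tau)\rtimes\langle d\rangle$. Take $B=A_\sigma\times N_\tau$ in the Coxeter case and $B=\Z^\sigma\times N_\tau$ in the dyadic case. Then $dBd^{-1}\subseteq B$ and $\bigcup_{j\geq0}d^{-j}Bd^j=A_\sigma\times N_\tau$. The last assertion follows from condition (2).
\end{proof}

\begin{corollary}\label{coro_Finf}
Admissible groups are of type $F_\infty$.
\end{corollary}

\begin{proof}
If $A_\sigma$ is finite, then $S(\sigma,\tau)$ is of type $F_\infty$ by condition (2). Otherwise we are in the dyadic case with $\sigma\neq\emptyset$, and we apply Lemma \ref{lm_HNN} to an element given by condition (3). Type $F_\infty$ is preserved by ascending HNN extensions and by group extensions. So Proposition \ref{prop_Finf} applies.
\end{proof}

\section{BNSR invariants of $G$}

\subsection{The invariants $\Sigma^m$}\label{sec_def}
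Let $G$ be a group of type $F_m$ and let $\chi$ be a character. Choose an $(m-1)$-connected free cocompact $G$-CW complex $W$, and a map $\eta:W\to\R$ with $\eta(gx)=\chi(g)+\eta(x)$. Then $[\chi]\in\Sigma^m(G)$ if, for some $\lambda\geq0$, the inclusion $\eta^{-1}[0,\infty)\to\eta^{-1}[-\lambda,\infty)$ is trivial on $\pi_i$ for all $i<m$.

Let $G_\chi=\{g:\chi(g)\geq0\}$. Then $[\chi]\in\Sigma^m(G;\Z)$ if the trivial module $\Z$ is of type $\FP_m$ over the monoid ring $\Z G_\chi$.

\begin{definition}[\textbf{Good subgroups}]
A subgroup $S\leq G$ is \emph{good} for $\chi$ if $S$ is of type $F_\infty$, $\chi|_S\neq0$, and $[\chi|_S]\in\Sigma^\infty(S)$.
\end{definition}

We need two known results. The first is a special case of Meinert's criterion (\cite{Me2}, \cite[\S3]{MMV}), and the second is from \cite[\S2]{BGK}.

\begin{theorem}\label{thm_Meinert}
Let $G$ act on an $(m-1)$-connected CW complex, with finitely many orbits of cells in dimensions at most $m$. If every cell stabilizer fixes its cell pointwise and is good for $\chi$, then $[\chi]\in\Sigma^m(G)$.
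\end{theorem}

\begin{theorem}\label{thm_BGK}
Let $K$ be an ascending HNN extension of a group $B$ of type $F_\infty$, with stable letter $e$ satisfying $e^{-1}Be\subseteq B$. If $\chi(B)=0$ and $\chi(e)>0$, then $[\chi]\in\Sigma^\infty(K)$.
\end{theorem}

\begin{remark}\label{rmk_ext}
Suppose that $S$ has a good normal subgroup $K$ and that $S/K$ is of type $F_\infty$. Then $S$ is good. To see this, apply Theorem \ref{thm_Meinert} to the universal cover of a classifying space for $S/K$ with finite skeleta.
\end{remark}

The next lemma is also well known (see \cite{MMV}). We include the short proof.

\begin{lemma}\label{lm_induce}
If $S\leq G$ is good for $\chi$, then $\Z[G/S]$ is of type $\FP_\infty$ over $\Z G_\chi$.
\end{lemma}

\begin{proof}
Since $\chi|_S\neq0$, each coset $gS$ meets $G_\chi$. The intersection is a nested union of sets $g'S_\chi$. Hence $\Z G_\chi$ is a flat right $\Z S_\chi$-module, and $\Z G_\chi\otimes_{\Z S_\chi}\Z\cong\Z[G/S]$. Now tensor $\Z G_\chi$ with a resolution of $\Z$ by finitely generated free $\Z S_\chi$-modules.
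\end{proof}

\subsection{The invariants of an admissible group}
The following is the analogue of Theorem \ref{Zar} for the cubing $X$. The last step of its proof is in the spirit of the tameness arguments for metabelian groups in \cite{BiGr} and \cite{Aberg}.

\begin{theorem}\label{thm_depth}
Let $G$ be admissible and let $\chi$ be an admissible character. Then
$$
[\chi]\in\Sigma^m(G)\iff[\chi]\in\Sigma^m(G;\Z)\iff m<\dep(\chi).
$$
\end{theorem}

\begin{proof}
\textbf{Claim 1:} If $\tau$ is not critical and $\sigma\subseteq\tau$, then $S(\sigma,\tau)$ is good.

Regard $\chi$ and the $\theta_v$, $v\in\tau$, as linear forms on $(H_{(\tau)}/N_\tau)\otimes\R$. By Farkas' lemma there is a vector $x$ with $\chi(x)<0$ and $\theta_v(x)\geq0$ for all $v\in\tau$. In the dyadic case, add a small multiple of an element given by condition (3), so that all $\theta_v(x)>0$. Approximate $x$ by a rational vector and clear denominators. This gives $d\in H_{(\tau)}$ with $\chi(d)<0$ to which Lemma \ref{lm_HNN} applies. The subgroup $K$ of that lemma is good by Theorem \ref{thm_BGK}, with $e=d^{-1}$. Claim 1 follows from Remark \ref{rmk_ext}.

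\medskip
Suppose that $m<\dep(\chi)$. By Claim 1, Lemma \ref{lm_stab} and Remark \ref{rmk_ext}, all cell stabilizers in the barycentric subdivision of $X_{\leq m}$ are good. So $[\chi]\in\Sigma^m(G)$ by Corollary \ref{coro_conn} and Theorem \ref{thm_Meinert}.

It remains to show that $[\chi]\notin\Sigma^m(G;\Z)$ when $m=\dep(\chi)$ is finite. Assume the contrary, and let $\sigma$ be a critical clique with $|\sigma|=m$. Put
$$
M=\bigoplus_{\sigma'\in H\sigma}M_{\sigma'}.
$$

\textbf{Claim 2:} $M$ is finitely generated over $\Z G_\chi$.

By Corollary \ref{coro_conn}, the chains of the barycentric subdivision of $X_{\leq m-1}$ form an exact sequence
$$
0\to\widetilde H_{m-1}(X_{\leq m-1})\to C_{m-1}\to\cdots\to C_0\to\Z\to0.
$$
There are finitely many orbits of cells, and their stabilizers are good because $m-1<\dep(\chi)$. So each $C_i$ is of type $\FP_\infty$ over $\Z G_\chi$, by Lemma \ref{lm_induce}. The kernel of an epimorphism from a module of type $\FP_\infty$ to a module of type $\FP_j$ is of type $\FP_{j-1}$. Starting from $\Z$ and applying this $m$ times, we find that $\widetilde H_{m-1}(X_{\leq m-1})$ is finitely generated. By Lemma \ref{lm_onto}, so is $M$.

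\medskip
We may take the generators of $M$ in the form $g_jy_j$, with $g_j\in G$ and $y_j\in M_\sigma$. Let $\mu=\min_j\chi(g_j)$. Then $M$ is spanned over $\Z$ by the elements
\begin{equation}\label{eq_span}
gy_j\qquad\text{with }\chi(g)\geq\mu,
\end{equation}
and each of them lies in a single summand. The stabilizer of the summand $M_\sigma$ is $A\rtimes H_\sigma$. Write $\chi=\sum_{v\in\sigma}c_v\theta_v$ on $H_{(\sigma)}$, with $c_v\geq0$.

\textbf{Case 1:} $\chi$ vanishes on $H_{(\sigma)}$. Then $\chi$ vanishes on $A\rtimes H_\sigma$, so $\chi(g)$ depends only on the summand $gM_\sigma$. Choose $g$ with $\chi(g)<\mu$. The non-zero summand $gM_\sigma$ contains none of the elements (\ref{eq_span}), which is a contradiction.

\textbf{Case 2:} $\chi$ does not vanish on $H_{(\sigma)}$. Then we are in the dyadic case, and $c=\sum c_v$ is positive. The summand $M_\sigma$ is spanned by those elements (\ref{eq_span}) with $g\in A\rtimes H_\sigma$. As $H_{(\sigma)}$ has finite index in $H_\sigma$, there are a finite set $\mathcal Y\subset M_\sigma$ and a number $C\geq0$ such that $M_\sigma$ is spanned by the elements
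\begin{equation}\label{eq_span2}
auy\qquad\text{with }a\in A,\ u\in H_{(\sigma)},\ \chi(u)\geq-C,\ y\in\mathcal Y.
\end{equation}
Choose integers $p$ and $q$ with $\mathcal Y\subset\bigotimes_{v\in\sigma}\Delta(2^{-p}\Z)$ and $q\geq p+C/c$. The homomorphism $x\mapsto\exp(2\pi i\,2^qx)$ on $\D$ extends to a ring homomorphism $\psi$ from the group ring of $\D$ to $\mathbb C$. It vanishes on $\Delta(2^{-q}\Z)$ but not on $\Delta(\D)$. Hence
$$
\Psi:M_\sigma\to\mathbb C,\qquad\Psi\Big(\bigotimes_v z_v\Big)=\prod_v\psi(z_v)
$$
is non-zero. Its kernel is invariant under $A$.

Let $u$ and $y$ be as in (\ref{eq_span2}). Since $\sum c_v\theta_v(u)\geq-C$, some $v\in\sigma$ has $\theta_v(u)\geq-C/c$. Then $uy$ is a sum of tensors whose $v^{th}$ factor lies in
$$
\Delta(2^{\theta_v(u)-p}\Z)\subseteq\Delta(2^{-q}\Z).
$$
So $\Psi$ vanishes on all the elements (\ref{eq_span2}), which is again a contradiction.
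\end{proof}

\subsection{Computation of the depths}
By Lemma \ref{lm_adm} and Corollary \ref{coro_Finf}, the groups $\GA$, $\GB$ and $\GC$ are of type $F_\infty$. By Theorem \ref{thm_depth} it remains to find their critical cliques.

Consider a clique $\tau$ of sectors for $\GA$ or $\GC$. Recall that $H_{(\tau)}/N_\tau$ has coordinates $f(J_1),\dots,f(J_r),n$. Comparing coefficients, we see that $\tau$ is critical for $as+bt$ if and only if there are $c_I\geq0$ with
\begin{equation}\label{eq_cover}
\sum_{I\in\tau}c_I\mathbf 1_I=a\mathbf 1_\Omega\qquad\text{and}\qquad\sum_{I\in\tau}c_I=b.
\end{equation}
Since $(a,b)\neq(0,0)$, this forces $a>0$. A partition of $\Omega$ into $j$ sectors gives a solution with $b/a=j$. If we add the sector $\Omega$ to this partition, we obtain every ratio $b/a\in[1,j]$ with at most $j+1$ sectors.

\medskip
{\bf Theorem \ref{thmA}.}\;
{\sl The group $\GA$ is torsion-free and has no non-abelian free subgroup. For $m\geq1$, the class $[as+bt]$ lies outside $\Sigma^m(\GA)$ if and only if $a>0$ and $b/a\in[1,m-1]\cup\{m\}$.}

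\begin{proof}
The group $\GA$ is an extension of $F$ by the torsion-free metabelian group $A\rtimes(\Z[\Omega]\times\Z)$. This gives the first assertion.

We have just seen that every ratio in $[1,m-1]\cup\{m\}$ is realized in (\ref{eq_cover}) by at most $m$ intervals. Conversely, take a solution with at most $m$ intervals, and discard those with $c_I=0$. Some interval starts at $0$. If one of the intervals ends at a point $x<1$, then another starts at $x$, because $\sum c_I\mathbf 1_I$ is constant. So the family contains a partition $\mathcal P$ of $\Omega$. Subtract $\min_{I\in\mathcal P}c_I$ from the coefficients on $\mathcal P$, and repeat. We obtain partitions $\mathcal P_i$ inside the family and numbers $\lambda_i>0$ with
$$
a=\sum\lambda_i,\qquad b=\sum\lambda_i|\mathcal P_i|.
$$
If some $\mathcal P_i$ has $m$ members, then it is the whole family and contains no other partition, so $b/a=m$. Otherwise $1\leq b/a\leq m-1$. Theorem \ref{thm_depth} now gives the formula.

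In particular $[s+mt]\in\Sigma^{m-1}(\GA)-\Sigma^m(\GA)$ for every $m\geq1$. These classes converge to $[t]$, which lies in $\Sigma^\infty(\GA)$. So $\Sigma^\infty(\GA)$ is not open.
\end{proof}

\medskip
{\bf Theorem \ref{thmB}.}\;
{\sl The complement of $\Sigma^m(\GB)$ in $S^{k-1}$ is $\{[w]:w\in\Z^k,\ 0<\|w\|\leq m\}$. For primitive $w$, the kernel of $w$ is of type $F_{\|w\|-1}$ but not $\FP_{\|w\|}$.}

\begin{proof}
By Lemma \ref{lm_char}, every character $\chi$ is a vector of $\R^k$ and is admissible. By (\ref{eq_stabB}), the image of $H_{(\tau)}$ in $\Z^k$ is all of $\Z^k$ if $\tau$ is not complete, and it is $\ker w_\tau$ if $\tau$ is complete. So $\tau$ is critical for $\chi$ if and only if $\tau$ is complete and $\chi\in\R w_\tau$.

Every non-zero $w\in\Z^k$ is $w_\tau$ for a complete $\tau$, and then $|\tau|=\|w\|$ by (\ref{eq_norm}). Thus $\dep(\chi)=\|w\|$ if $\chi$ is a multiple of a primitive vector $w$, and $\dep(\chi)=\infty$ otherwise. Theorem \ref{thm_depth} gives the formula. The statement about kernels follows from Theorem \ref{BNSR}, since $w$ and $-w$ have the same depth.
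\end{proof}

\medskip
{\bf Theorem \ref{thmC}.}\;
{\sl The sphere $S(\GC)$ is a circle, $\Sigma^m(\GC)\neq\emptyset$ for every $m$, and $\Sigma^\infty(\GC)=\emptyset$.}

\begin{proof}
By Lemma \ref{lm_char}, the characters are the $as+bt$. The cones spanned by consecutive terms of (\ref{eq_path}) cover the plane, except for the open cone $0<a<b$. So the characters outside this cone have depth at most $2$, and no clique in the path is critical for a character inside it.

Let $0<a<b$. Then (\ref{eq_cover}) has a solution, so $as+bt$ has finite depth. Hence every character has finite depth, and $\Sigma^\infty(\GC)=\emptyset$. On the other hand, each coefficient in (\ref{eq_cover}) satisfies $c_I\leq a$, so a critical clique has at least $b/a$ vertices. Therefore $[s+(m+1)t]\in\Sigma^m(\GC)$ for every $m\geq1$.
\end{proof}

\begin{remark}
All of our groups contain Thompson's group $F$, so none of them is residually finite. We do not know whether the BNSR invariants of a residually finite group of type $F_\infty$ must stabilize.
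\end{remark}

\end{document}
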